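\documentclass[11pt,leqno,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\R}{\mathbf{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}

\title{Lower Bounds of the First Closed and Neumann Eigenvalues
in Terms of Ricci Curvature, Diameter and Width
\thanks{2020 Mathematics Subject Classification: Primary 58J50, 35P15;
Secondary 53C21, 53C23.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

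\begin{abstract}
For a compact manifold with Ricci curvature at least $(n-1)K\geq0$, the
best lower bound of the first closed or Neumann eigenvalue in terms of
$n$, $K$ and the diameter $d$ comes from a one-dimensional model. We show
that the eigenvalue exceeds this bound by at least a dimensional constant
times $\cos^n(\sqrt K d/2)\,w^2/d^4$, where $w$ is the width of the
manifold. Up to the constant, this term is optimal for every $K$ and $d$.
\end{abstract}

\section{Introduction}\label{sec-intro}

Let $M$ be a compact connected Riemannian manifold of dimension $n\geq2$
and diameter $d$, with empty or weakly convex boundary, such that
\begin{equation}\label{ricci}
\Ric(M)\geq(n-1)K,\qquad K\geq0 .
\end{equation}
Let $\lambda$ be its first non-zero closed or Neumann eigenvalue. The
classical estimates are $\lambda\geq nK$, due to Lichnerowicz \cite{lich}
and Escobar \cite{es}, and $\lambda\geq\pi^2/d^2$, due to Zhong--Yang
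\cite{zy} after Li--Yau \cite{ly}.

P.~Li conjectured that $\lambda\geq\pi^2/d^2+a(n-1)K$ holds with $a=1$.
D.~Yang \cite{yang} obtained $a=1/4$. Ling \cite{ling} obtained
$a=31/100$, and $a=3/8$ for surfaces. Shi--Zhang \cite{sz} reached
$a=1/2$, and Andrews--Clutterbuck \cite{ac} observed that no larger value
is possible. All these estimates are contained in the comparison theorem
of Kr\"oger \cite{kr}, Chen--Wang \cite{cw} and Bakry--Qian \cite{bq},
\begin{equation}\label{model-bound}
\lambda\geq\mu(n,K,d).
\end{equation}
Here $\mu(n,K,d)$ is the first non-zero eigenvalue of
\begin{equation}\label{model}
\Phi''-(n-1)\sqrt K\tan(\sqrt K t)\,\Phi'=-\mu\Phi,
\qquad\Phi'(\pm d/2)=0,
\end{equation}
and $\mu=nK$ when $\sqrt Kd=\pi$. No better bound holds in terms of $n$,
$K$ and $d$ alone; see \cite{kr,ac}.

The examples that approach (\ref{model-bound}) are thin, so one asks how
much is gained when $M$ is not thin. For $K=0$, Hang--Wang \cite{hw}
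proved that (\ref{model-bound}) is strict, and
Ketterer--Kitabeppu--Lakzian \cite{kkl} proved, without a rate, that near
equality forces $M$ to be close to a segment or a circle. For convex
Euclidean domains, Hang--Wang conjectured a gain quadratic in the width.
This was proved by Amato--Bucur--Fragal\`a \cite{abf}, with the second
largest John semi-axis as the width, and in the plane also by Wang--Xu
\cite{wx}. We prove such an estimate for all manifolds satisfying
(\ref{ricci}).

Define the \emph{width} of $M$ by
\[
w=\inf_\Gamma\ \max_{x\in M}\ \dist(x,\Gamma),
\]
where $\Gamma$ ranges over the minimizing geodesic segments of $M$. If the
first Betti number of $M$ is positive, which is possible only when $K=0$,
we also allow $\Gamma$ to be a circle embedded in $M$ with its distances
preserved. Since $n\geq2$, we have $0<w\leq d$.

\begin{theorem}\label{main-thm}
Let $M$ be a compact connected Riemannian manifold of dimension $n\geq2$
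whose boundary is empty or weakly convex, and suppose that
$\Ric(M)\geq(n-1)K$ with $K\geq0$. Then
\begin{equation}\label{main-bound}
\lambda\geq\mu(n,K,d)+\frac1{C_n}\cos^n\Big(\frac{\sqrt K\,d}2\Big)\,
\frac{w^2}{d^4},
\end{equation}
where $C_n>0$ depends only on $n$.
\end{theorem}

In the form used in \cite{yang,ling,sz}, this gives the following. The
value of $C_n$ may change from one statement to the next.

\begin{corollary}\label{main-cor}
Under the same conditions,
\[
\lambda\geq\frac{\pi^2}{d^2}+\frac12(n-1)K
+\frac1{C_n}\Big(K^2d^2+\frac{w^2}{d^4}\Big).
\]
\end{corollary}

The round sphere shows that the last term of (\ref{main-bound}) must vanish
when $\sqrt Kd=\pi$. In fact that term has the right size for all values
of the parameters.

\begin{theorem}\label{sharp-thm}
Let $n\geq2$, $K\geq0$, $\sqrt KD<\pi$ and $0<\rho\leq D/C_n$. There are a
closed $n$-manifold and a compact $n$-manifold with non-empty convex
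boundary, each with sectional curvature at least $K$, with $d\leq D$ and
$w\geq\rho$, and with
\[
\lambda\leq\mu(n,K,D)+C_n\cos^n\Big(\frac{\sqrt K\,D}2\Big)\frac{\rho^2}{D^4}.
\]
\end{theorem}

The right side of (\ref{main-bound}) decreases in $d$. So the two theorems
determine, up to a factor depending only on $n$, the infimum of
$\lambda-\mu(n,K,D)$ over the manifolds with $d\leq D$ and $w\geq\rho$. For
a convex Euclidean domain $w$ is comparable to the second largest John
semi-axis, and Theorem \ref{main-thm} reduces to the Neumann estimate of
\cite{abf}. We do not obtain a numerical value of $C_n$; one step, Lemma
\ref{neck-lemma}, uses compactness.

The proof starts from Klartag's decomposition of $M$ into geodesic needles
\cite{kl}, which is known to give (\ref{model-bound}); see \cite{cm}. As in
\cite{cms,abf}, near equality makes many needles almost as long as the
diameter. A geodesic from the beginning of one such needle to the end of
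another cannot be longer than $d$, so it is almost parallel to the needles
that it crosses. In Euclidean space the Pythagorean theorem would now show
that the two needles are close. In its place we construct, at each dyadic
distance from the ends of the needles, a test function whose gradient
follows the needles and whose Hessian is close to that of the model. The
errors are summable over the scales, which makes the result uniform up to
$\sqrt Kd=\pi$. The idea of controlling the separation of curves by
integral bounds on the derivative of a vector field comes from
Cheeger--Colding \cite{cc}, Crippa--De~Lellis \cite{cd} and Colding--Naber
\cite{cn}.

Section \ref{sec-pre} contains the preliminary estimates and Section
\ref{sec-proof} the proofs of the results above. The one-variable analysis
and the construction of the test functions are left to Section
\ref{sec-functions}.

\section{Preliminary Estimates}\label{sec-pre}

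We write $A\lesssim B$ if $A\leq CB$ with $C$ depending only on $n$; the
symbols $\asymp$ and $O(\cdot)$ are used in the same sense. Integrals over
$M$ are taken with respect to the volume measure $m$ normalized by
$m(M)=1$.

The interior of $M$ is geodesically convex \cite{bgs}, so the usual
comparison of volume elements in polar coordinates and the Bishop--Gromov
inequality hold. Moreover $M$ is an $\mathrm{RCD}(0,n)$ space \cite{han}.
Call a smooth function \emph{admissible} if its normal derivative vanishes
on $\partial M$. For such a function, Reilly's formula \cite{re} gives
\begin{equation}\label{reilly}
\int|\Hess f|^2\leq\int(\Delta f)^2 .
\end{equation}

Scale the metric $g$ so that $d=2$. Put $\kappa=\sqrt K\in[0,\pi/2]$,
$\mu=\mu(n,K,2)$, and
\[
c(t)=\cos\kappa t,\quad s=c(1),\quad\xi_0=-c'/c,\quad\ell(t)=1-|t|,\quad
\omega(r)=r(s+r)^{n-1}.
\]
If $s=0$, then (\ref{main-bound}) is the Lichnerowicz--Escobar bound, so we
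assume $s>0$. Note that
\[
\max(s,\ell)\leq c\leq s+2\ell\ \text{ on }[-1,1],\qquad
A\omega(r)\leq\omega(Ar)\leq A^n\omega(r)\ \text{ for }A\geq1 .
\]
Also $\mu\asymp1$, by Lemma \ref{model-lemma}.

A \emph{needle density} is a smooth positive probability density $h$ on an
open interval $I\subset(-1,1)$ such that
\begin{equation}\label{riccati}
\xi=-\frac{h'}{(n-1)h}\qquad\text{satisfies}\qquad\xi'\geq K+\xi^2 .
\end{equation}
Then $h^{1/(n-1)}$ is concave. Hence $h\leq n/|I|$, and
\begin{equation}\label{subinterval}
\int_Jh\geq(|J|/|I|)^n\qquad\text{for every interval }J\subset I .
\end{equation}
Let $\lambda(h)$ be the infimum of $\int v'^2h/\int v^2h$ over non-zero
Lipschitz functions with $\int vh=0$. The next lemma is proved in Section
\ref{sec-functions}.

\begin{lemma}\label{density-lemma}
Every needle density satisfies $\lambda(h)\geq\mu$. Define $e\geq0$ by
$\omega(e)=\lambda(h)-\mu$. There is $C_1=C_1(n)\geq1$ such that every
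$t\in(-1,1)$ with $\ell=\ell(t)\geq C_1e$ belongs to $I$ and satisfies
\begin{equation}\label{density-est}
|\xi(t)-\xi_0(t)|\lesssim\frac{\sqrt e}{\ell^{3/2}}+\frac s{(s+\ell)^2},
\qquad h(t)\asymp c(t)^{n-1}.
\end{equation}
Moreover $h\lesssim(s+\ell+e)^{n-1}$ on all of $I$.
\end{lemma}

From now on we fix $\eps>0$ with
\begin{equation}\label{deficit}
\lambda\leq\mu+\eps s^n .
\end{equation}
Theorem \ref{main-thm} says that $w\lesssim\sqrt\eps$. Since $w\leq2$, we
may assume that $\eps$ is smaller than any given positive constant
depending only on $n$.

Let $u$ be an eigenfunction for $\lambda$ with $\max|u|=1$. The gradient
estimate of \cite{ly} gives $|\nabla u|\lesssim1$, and then Bishop--Gromov
gives $\int u^2\gtrsim1$. We apply \cite[Theorems 1.4 and 1.5]{kl} to $u$
on the interior of $M$. Since $\int u=0$ and $u\neq0$ almost everywhere, we
obtain a $1$-Lipschitz function $\varphi$, a partition of almost all of the
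interior into minimizing unit speed geodesics $\gamma_\alpha:I_\alpha\to M$
(the \emph{needles}), needle densities $h_\alpha$ on $I_\alpha$, and a
probability measure $q$ on the set of indices, such that
\begin{gather*}
\varphi(\gamma_\alpha(t))=t,\qquad
\int_{I_\alpha}u(\gamma_\alpha)h_\alpha\,dt=0,\\
\int_MG=\iint_{I_\alpha}G(\gamma_\alpha)h_\alpha\,dt\,dq(\alpha)
\qquad\text{for integrable }G .
\end{gather*}
Here a constant has been added to $\varphi$ so that $|\varphi|\leq1$. On
the needles, $\nabla\varphi=\gamma_\alpha'$. Let $e_\alpha$ be the number
attached to $h_\alpha$ by Lemma \ref{density-lemma}, and put
\[
a_\alpha=\int u(\gamma_\alpha)^2h_\alpha\,dt,\qquad
D_\alpha=\int|\nabla u|^2(\gamma_\alpha)h_\alpha\,dt-\mu a_\alpha .
\]
Then
\begin{equation}\label{needle-deficit}
D_\alpha\geq\omega(e_\alpha)a_\alpha\geq0,\qquad
\int D_\alpha\,dq\leq\eps s^n .
\end{equation}
Since $a_\alpha\leq1$ and $\int a_\alpha\,dq\gtrsim1$, Markov's inequality
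gives a set $\cG$ of indices with $q(\cG)\gtrsim1$ on which
$a_\alpha\gtrsim1$ and $D_\alpha\lesssim\eps s^n$. Thus
$e_\alpha\lesssim\eps s$ on $\cG$. Choose $C_2=C_2(n)\geq1$ so that
\[
\delta=C_2\,\eps s
\]
satisfies $C_1e_\alpha\leq\delta$ on $\cG$. For $\alpha\in\cG$, the density
$h_\alpha$ is then defined and comparable to $c^{n-1}$ on
$[-1+\delta,1-\delta]$. So the sets
\[
E_\pm=\{\gamma_\alpha(\pm t):\ \alpha\in\cG,\ 1-2\delta\leq t\leq1-\delta\}
\]
satisfy $m(E_\pm)\asymp\delta s^{n-1}$.

\begin{lemma}\label{end-lemma}
There are $\theta>0$ and a dyadic number $r_0\leq1/4$, depending only on
$n$, such that $|u|>2\theta$ within distance $2r_0$ of $E_+\cup E_-$. Let
$U=\{|u|>\theta\}$, and let $\cH$ be the set of indices of the needles that
meet $U$. Then
\begin{gather}
\int_\cH\omega(e_\alpha)\,dq\lesssim\delta s^{n-1},\qquad
\int_\cH e_\alpha\,dq\lesssim\delta,\label{heavy}\\
m\big(U\cap\{\ell(\varphi)\leq r\}\big)\lesssim\omega(r)
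\qquad\text{for }r\geq\delta.\label{slab}
\end{gather}
\end{lemma}

\begin{proof}
Let $\alpha\in\cG$ and write $v=u(\gamma_\alpha)=v_1-v_2$, where $v_1'$ and
$v_2'$ are the positive and negative parts of $v'$. With respect to
$h_\alpha$, the variance of $v_1-v_2$ is $a_\alpha$. That of $v_1+v_2$ is
at most $\mu^{-1}\int v'^2h_\alpha\leq a_\alpha+D_\alpha/\mu$. Subtracting,
we get
\[
\iint\big(v_1(t)-v_1(t')\big)\big(v_2(t)-v_2(t')\big)
h_\alpha(t)h_\alpha(t')\,dt\,dt'\lesssim\eps .
\]
The integrand is non-negative. Let $\tau$ be the smaller of the total
increments of $v_1$ and $v_2$. The product of the two differences is at
least $\tau^2/4$ when $t$ and $t'$ are within $\tau/(4\max|\nabla u|)$ of
opposite ends of $I_\alpha$. So (\ref{subinterval}) gives
$\tau^{2n+2}\lesssim\eps$. As $v$ is within $\tau$ of a monotone function,
its limits at the two ends are within $2\tau$ of $\sup v$ and $\inf v$, in
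some order. Since $v$ has mean zero and $|v|\leq1$, both $\sup v$ and
$-\inf v$ are at least $a_\alpha/2$. Thus $|u|\gtrsim1$ on $E_\pm$ for
small $\eps$, and the first assertion follows from $|\nabla u|\lesssim1$.

The gradient bound and (\ref{subinterval}) also give $a_\alpha\gtrsim1$ on
$\cH$. So (\ref{heavy}) follows from (\ref{needle-deficit}) and
$\omega(e)\geq es^{n-1}$. By Lemma \ref{density-lemma},
\begin{equation}\label{needle-mass}
\int_{I_\alpha\cap\{\ell\leq r\}}h_\alpha\lesssim r(s+r+e_\alpha)^{n-1}
\lesssim\omega(r)+\omega(e_\alpha).
\end{equation}
Integrating over $\cH$ gives (\ref{slab}).
\end{proof}

A \emph{crossing} is a minimizing geodesic $\sigma:[-1,1]\to M$ of constant
speed from $E_-$ to $E_+$. Its speed is at most $1$, because $d=2$. Put
\[
\varphi_+=\dist(\cdot,E_-)-1+2\delta,\qquad
\varphi_-=1-2\delta-\dist(\cdot,E_+).
\]
Then $\varphi_-\leq\varphi\leq\varphi_+$ on $M$, and for every crossing
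\begin{equation}\label{level}
t-2\delta\leq\varphi_-(\sigma(t))\leq\varphi(\sigma(t))
\leq\varphi_+(\sigma(t))\leq t+2\delta .
\end{equation}
We use two random crossings. The first is
$\sigma_\alpha(t)=\gamma_\alpha((1-\delta)t)$, where $\alpha\in\cG$ has law
$q/q(\cG)$. The second is the almost surely unique crossing $\sigma_{xy}$
from $x$ to $y$, where $x\in E_-$ and $y\in E_+$ are independent and
uniformly distributed.

\begin{lemma}\label{crossing-lemma}
Each of the two random crossings satisfies
\begin{equation}\label{occupation}
\Ex\int_{-1}^1G(\sigma(t))\,c(t)^{n-1}\,dt\lesssim\int_MG
\qquad\text{for all measurable }G\geq0,
\end{equation}
and almost surely
\begin{equation}\label{angle}
\int_{-1}^1|\sigma'-\nabla\varphi|^2\,dt\leq8\delta,\qquad
\int_{-1}^1|\sigma'-\nabla\varphi_+|^2\,dt\leq8\delta .
\end{equation}
\end{lemma}

\begin{proof}
For $\sigma_\alpha$, (\ref{occupation}) follows from
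$h_\alpha((1-\delta)t)\gtrsim c(t)^{n-1}$. For $\sigma_{xy}$, it is enough
by symmetry to treat $t\geq0$. Fix $x$. Let $j=(1+t)/2$, $\rho=\dist(x,y)$
and $S(r)=\sin(\kappa r)/\kappa$, with $S(r)=r$ if $\kappa=0$. By volume
comparison, the almost everywhere injective map $y\mapsto\sigma_{xy}(t)$
has Jacobian at least $j\,(S(j\rho)/S(\rho))^{n-1}$. We have
$2-4\delta\leq\rho\leq2$ and $S(r)=2S(r/2)c(r/2)$. Hence
$S(\rho)\lesssim s$ and $S(j\rho)\gtrsim c(j)\gtrsim c(t)$. So the law of
$\sigma_{xy}(t)$ has density
\[
\lesssim\frac{(s/c(t))^{n-1}}{m(E_+)}\lesssim\frac1{\delta\,c(t)^{n-1}} .
\]
By (\ref{level}) it is supported in $\{|\varphi-t|\leq2\delta\}$.
Integrating in $t$ gives (\ref{occupation}).

In particular, almost surely $\varphi$ is differentiable at $\sigma(t)$ for
almost every $t$. There
$|\sigma'-\nabla\varphi|^2\leq2-2(\varphi\circ\sigma)'$, and by
(\ref{level}) $\varphi$ increases by at least $2-4\delta$ along $\sigma$.
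The same holds for $\varphi_+$.
\end{proof}

The next two lemmas provide the test functions, near the ends and away
from the ends. They are proved in Section \ref{sec-functions}.

\begin{lemma}\label{test-end}
For $\delta\leq r<r_0$ put
\[
S_r=\{|u|>2\theta\}\cap\{r/2\leq\ell(\varphi)\leq3r\},\qquad
\eta_r=r+\sqrt{\frac\delta r}+\frac{sr}{(s+r)^2}.
\]
There is an admissible function $f_r$ such that
\begin{align}
\int_{S_r}|\nabla f_r-c(\varphi)\nabla\varphi|^2
&\lesssim(s+r)^2\,\omega(r)\,\frac\delta r,\label{grad-end}\\
\int_{S_r}|\Hess f_r-c'(\varphi)g|^2
&\lesssim(s+r)^2\,\omega(r)\,\frac{\eta_r}{r^2}.\label{hess-end}
\end{align}
\end{lemma}

\begin{lemma}\label{test-mid}
Let $S_*=\{\varphi_+-\varphi_-\leq4\delta\}\cap\{|\varphi_+|\leq1-r_0/2\}$.
There is an admissible function $f_*$ such that
\[
\int_{S_*}|\nabla f_*-\nabla\varphi_+|^2\lesssim\delta,\qquad
\int_M|\Hess f_*|^2\lesssim1 .
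\]
\end{lemma}

These Hessian bounds hold only in the mean, so we replace points by
probability densities. For $x\in M$ and $\rho>0$, let $p_{x,\rho}$ be the
function $(\rho-\dist(x,\cdot))_+$ divided by its integral. That integral
is $\asymp\rho\,m(B(x,\rho))$. It follows that
$\|p_{x,\rho}-p_{y,\rho}\|_{L^1}\lesssim\dist(x,y)/\rho$. So there is
$L=L(n)>1$ such that
\begin{equation}\label{overlap}
\|p_{x,\rho}-p_{y,\rho}\|_{L^1}\
\begin{cases}\leq1&\text{if }\dist(x,y)\leq2\rho/L,\\
=2&\text{if }\dist(x,y)\geq2\rho.\end{cases}
\end{equation}
Writing $[xy]$ for a minimizing geodesic from $x$ to $y$, define for
$G\geq0$
\[
\cA_\rho G(x)=\frac1{m(B(x,\rho))}\int_{B(x,\rho)}
\Big(G(y)+\frac1\rho\int_{[xy]}G\Big)\,dm(y).
\]

\begin{lemma}\label{bump-lemma}
\textup{(i)} $\|\cA_\rho G\|_{L^2}\lesssim\|G\|_{L^2}$.

\textup{(ii)} Let $x(t)$ be a smooth curve in the interior of $M$, let
$\rho(t)>0$ be smooth, and let $p=p_{x(t),\rho(t)}$. Then at each time and
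for each smooth $f$,
\[
\|\partial_tp+\Div(p\nabla f)\|_{L^1}\lesssim
\frac{|x'-\nabla f(x)|}\rho
+\cA_\rho\Big(\Big|\Hess f-\frac{\rho'}\rho g\Big|\Big)(x).
\]
\end{lemma}

\begin{proof}
Part (i) is a form of the segment inequality of \cite{cc}. Let $z_j$ be the
point of $[xy]$ at the fraction $j\in[0,1]$ of its length. By Jensen's
inequality it suffices to show, for each $j$, that
\[
\iint_{\dist(x,y)<\rho}\frac{G(z_j)^2}{m(B(x,\rho))}\,dm(x)\,dm(y)
\lesssim\int G^2 .
\]
The denominator is comparable to $m(B(z_j,\rho))$. If $j\geq1/2$, change
variable from $y$ to $z_j$, with Jacobian at least $2^{-n}$, and integrate
over $x\in B(z_j,\rho)$. If $j<1/2$, exchange $x$ and $y$.

For (ii), let $k=(\rho-\dist(x,\cdot))_+$, $V=\int k$, $a=\rho'/\rho$ and
$T=\Hess f-ag$. Let $y\in B(x,\rho)$ lie off the cut locus of $x$, and let
$\nu$ be the unit tangent of $[xy]$. The first variation formula gives, at
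$y$,
\[
\partial_tk+\langle\nabla f,\nabla k\rangle
=ak+\langle x'-\nabla f(x),\nu\rangle-\int_{[xy]}T(\nu,\nu).
\]
Since $\Delta f=na+\tr T$, we get
$\partial_tk+\Div(k\nabla f)=(n+1)ak+F$, where
\[
\|F\|_{L^1}\lesssim m(B(x,\rho))\big(|x'-\nabla f(x)|+\rho\,\cA_\rho|T|(x)\big).
\]
If $k\nabla f$ has no flux through $\partial M$, integration gives
$V'=(n+1)aV+\int F$. This is so when $f$ is admissible, and assertion (ii)
is made, and used, only for admissible $f$. Therefore
$\partial_tp+\Div(p\nabla f)=(F-p\int F)/V$, whose $L^1$ norm is at most
$2\|F\|_{L^1}/V$.
\end{proof}

The last lemma of this section is independent of (\ref{deficit}). It rests
on the splitting theorem \cite{gi}: an $\mathrm{RCD}(0,n)$ space, $n\geq2$,
that contains a line is a metric measure product $\R\times Y$, where $Y$ is
an $\mathrm{RCD}(0,n-1)$ space or a point. If the volume of balls in
$\R\times Y$ grows at most linearly, then $Y$ has finite measure. Hence
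\emph{$Y$ is compact}, because by the argument of Calabi and Yau the
Bishop--Gromov inequality gives an unbounded $Y$ infinite measure.

\begin{lemma}\label{neck-lemma}
For every $C_0$ there is $A_0=A_0(n,C_0)\geq1$ with the following property.
Let $\gamma$ be a minimizing segment in $M$, let $\rho>0$, and let
$x\in\gamma$ be at distance at least $A_0\rho$ from both ends of $\gamma$.
Suppose that
\[
m(B(x,A\rho))\leq C_0A\,m(B(x,\rho))\qquad\text{for }1\leq A\leq A_0 .
\]
Then every $y$ with $\dist(y,\gamma)=\dist(y,x)$ satisfies
$\dist(y,x)<A_0\rho$.
\end{lemma}

\begin{proof}
Otherwise take counterexamples with $A_0\to\infty$, and rescale them so that
$\rho=1$ and $m(B(x,1))=1$. A subsequence converges in the pointed measured
Gromov--Hausdorff sense to an $\mathrm{RCD}(0,n)$ space \cite{gms} with at
most linear volume growth. The segments $\gamma$ converge to a line, and
the segments $[xy]$ converge to a ray along which the distance to that line
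is unbounded. But the limit is $\R\times Y$ with $Y$ compact, and such a
space lies within bounded distance of each of its lines.
\end{proof}

\section{Proof of the Main Result}\label{sec-proof}

We first show that a definite proportion of the needles form a thin bundle.

\begin{theorem}\label{bundle-thm}
If \textup{(\ref{deficit})} holds and $\eps$ is small, there is
$\cB\subset\cG$ with $q(\cB)\gtrsim1$ such that
\[
\dist(\sigma_\alpha(t),\sigma_{\tilde\alpha}(t))\lesssim\sqrt\eps\,c(t)
\qquad\text{for all }\alpha,\tilde\alpha\in\cB\text{ and }t\in[-1,1].
\]
\end{theorem}

\begin{proof}
Let $N$ be a positive integer, to be fixed in Step 3, and put
\[
R_k=L^k\sqrt\eps\quad(0\leq k\leq N),\qquad\ell_0=16R_Ns,\qquad
J=[-1+\ell_0,1-\ell_0].
\]
We take $\eps$ so small, depending on $n$ and $N$, that $R_N\leq r_0/32$ and
$16\delta\leq\ell_0$. Then $R_Nc\leq\ell/8$ on $J$. The implied constants in
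Step 1 do not depend on $N$.

Divide $J$ into $J_*=\{\ell\geq r_0\}$ and the sets
$J_r=J\cap\{r\leq\ell<2r\}$, where $r$ is dyadic and $\ell_0/2<r<r_0$. Let
\[
X_t=\nabla f_*\ \text{ for }t\in J_*,\qquad
X_t=\nabla f_r/c(t)\ \text{ for }t\in J_r .
\]
For a crossing $\sigma$, let $p^k=p_{\sigma(t),R_kc(t)}$ and
\[
\cD(\sigma)=\int_J\ \max_{1\leq k\leq N}
\|\partial_tp^k+\Div(p^kX_t)\|_{L^1}\,dt .
\]

\emph{Step 1: both random crossings satisfy $\Ex\,\cD(\sigma)\lesssim\sqrt N$.}
Let $t\in J_r$. The ball $B(\sigma(t),R_kc(t))$ has radius at most $r/4$. By
(\ref{level}), $|\varphi-t|\leq r/2$ on it. It lies within $2r_0$ of an
endpoint of $\sigma$. So it is contained in $S_r$. As $c(t)\asymp s+r$, on
this ball we have
\[
\Big|\nabla X_t-\frac{c'(t)}{c(t)}g\Big|\lesssim1+G_r,\qquad
G_r=\mathbf 1_{S_r}\frac{|\Hess f_r-c'(\varphi)g|}{s+r},
\]
and at its center
\[
|\sigma'-X_t|\lesssim|\sigma'-\nabla\varphi|+\frac\delta r+H_r,\qquad
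H_r=\mathbf 1_{S_r}\frac{|\nabla f_r-c(\varphi)\nabla\varphi|}{s+r}.
\]
Let $\rho_k=R_k(s+4r)$. By volume doubling,
$\cA_{R_kc(t)}G_r\lesssim\cA_{\rho_k}G_r\leq\widehat G_r$, where
$\widehat G_r^2=\sum_{k=1}^N(\cA_{\rho_k}G_r)^2$. By Lemma
\ref{bump-lemma}(ii), the integrand of $\cD(\sigma)$ on $J_r$ is
\[
\lesssim1+\widehat G_r(\sigma)+
\frac{|\sigma'-\nabla\varphi|+\delta/r+H_r(\sigma)}{\sqrt\eps\,(s+r)} .
\]
By (\ref{occupation}) and the Cauchy--Schwarz inequality, every $G\geq0$
satisfies
\[
\Ex\int_{J_r}G(\sigma)\,dt\lesssim r\,\omega(r)^{-1/2}\|G\|_{L^2}.
\]
By Lemmas \ref{test-end} and \ref{bump-lemma}(i), the right side is
$\lesssim\sqrt{N\eta_r}$ for $G=\widehat G_r$ and $\lesssim\sqrt{r\delta}$
for $G=H_r$. By (\ref{angle}), the integral of
$|\sigma'-\nabla\varphi|+\delta/r$ over $J_r$ is also
$\lesssim\sqrt{r\delta}$. Since $\delta\asymp\eps s$, the contribution of
$J_r$ to $\Ex\,\cD$ is
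\[
\lesssim r+\sqrt{N\eta_r}+\frac{\sqrt{rs}}{s+r}.
\]
Each of $r$, $\delta/r$ and $sr/(s+r)^2\leq\min(r/s,s/r)$ is bounded by $1$
and decays geometrically away from one scale. So the sum over dyadic
$r\in[\delta,1]$ is $\lesssim\sqrt N$.

For $t\in J_*$ we have $c(t)\asymp1$ and, by (\ref{level}),
$\sigma(t)\in S_*$. The same argument, with Lemma \ref{test-mid} and the
second inequality in (\ref{angle}), bounds the contribution of $J_*$ by a
constant times $\sqrt N+\sqrt{\delta/\eps}\lesssim\sqrt N$.

\emph{Step 2.} Call $\sigma$ \emph{regular} if $\cD(\sigma)<N/2$. We claim
that if two regular crossings satisfy
$\dist(\sigma,\tilde\sigma)\leq2R_0c$ at one end of $J$, then
$\dist(\sigma,\tilde\sigma)<2R_Nc$ on all of $J$.

Let $v_k=p^k-\tilde p^k$ be the difference of their densities. It is
Lipschitz on $J\times M$. Since $X_t$ is tangent to $\partial M$, we have
$\int\Div(|v_k|X_t)=0$. Hence for almost every $t$,
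\[
\Big|\frac d{dt}\|v_k\|_{L^1}\Big|
=\Big|\int\operatorname{sgn}(v_k)\big(\partial_tv_k+\Div(v_kX_t)\big)\Big| ,
\]
which is at most the sum of the integrands of $\cD(\sigma)$ and
$\cD(\tilde\sigma)$. Suppose that the claim fails. Start from the given end
$t_0$ of $J$, and for $1\leq k\leq N$ let $t_k$ be the first time at which
$\dist(\sigma,\tilde\sigma)=2R_kc$. By (\ref{overlap}), $\|v_k\|_{L^1}$ is
at most $1$ at $t_{k-1}$ and equals $2$ at $t_k$. The $N$ intervals between
consecutive $t_k$ do not overlap. So $N\leq\cD(\sigma)+\cD(\tilde\sigma)<N$,
which is absurd.

\emph{Step 3.} For $y\in E_+$, let $\alpha(y)\in\cG$ be the index of its
needle. Each $h_\alpha$ with $\alpha\in\cG$ gives $[1-2\delta,1-\delta]$ mass
$\asymp\delta s^{n-1}$. So for uniformly distributed $y$, the law of
$\alpha(y)$ is comparable to $q$ on $\cG$. By Step 1 and Markov's
inequality, we can fix $N=N(n)$ so that, with probability at least $1/2$,
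both $\sigma_{xy}$ and $\sigma_{\alpha(y)}$ are regular. Fix $x\in E_-$ for
which this holds for a set of $y$ of measure at least $m(E_+)/2$.

The points $\sigma_{xy}(-1+\ell_0)$ lie within $\ell_0\asymp R_0s$ of $x$.
They are therefore covered by $O(1)$ balls of radius $R_0s$. So there is
$E'\subset E_+$, with $m(E')\gtrsim m(E_+)$, such that for $y\in E'$ both
crossings are regular and $\sigma_{xy}(-1+\ell_0)$ lies in one fixed ball of
this covering. Apply Step 2 at the time $1-\ell_0$, where $c\lesssim s$. It
gives $\diam E'\lesssim R_0s$.

The needles that meet $E'$ in positive length form a set of indices of
$q$-measure $\gtrsim1$. For these indices $\sigma_\alpha$ is regular, and
the points $\sigma_\alpha(1-\ell_0)$ lie in a ball of radius $O(R_0s)$.
Covering again, we find a subset $\cB$ with $q(\cB)\gtrsim1$ for which they
lie in a ball of radius $R_0s$. Step 2, started from the right end of $J$,
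gives the assertion for $t\in J$. For the other $t$ it follows from the
triangle inequality and $\ell_0\lesssim R_0s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-thm}]
Fix $\alpha_0\in\cB$. Let $\gamma=\sigma_{\alpha_0}$ and
$\rho_t=\sqrt\eps\,c(t)$.

\emph{Step 1: the volume of balls centered on $\gamma$.} By Theorem
\ref{bundle-thm}, a ball of radius $O(\rho_t)$ about $\gamma(t)$ contains,
for each $\alpha\in\cB$, an arc of $\sigma_\alpha$ of length $\rho_t$
through $\sigma_\alpha(t)$. On this arc $h_\alpha\gtrsim c(t)^{n-1}$. With
volume doubling we get
\begin{equation}\label{vol-lower}
m(B(\gamma(t),\rho_t))\gtrsim\rho_t\,c(t)^{n-1}.
\end{equation}
On the other hand, $m(B(\gamma(t),r_0c(t)))\lesssim c(t)^n$. This is clear
if $\ell(t)\geq r_0$. Otherwise the ball lies in
$U\cap\{\ell(\varphi)\leq4c(t)\}$, and (\ref{slab}) applies. Next,
\[
m(B(x,\rho))\lesssim\frac\rho R\,m(B(x,R))\qquad
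\text{for }x\in M,\ 0<\rho\leq R\leq1 .
\]
Indeed, if $\rho<R/4$, choose $z$ with $\dist(x,z)=R/2$ and apply
Bishop--Gromov to the annulus about $z$ with radii $R/2\pm\rho$. Hence
\begin{equation}\label{vol-upper}
m(B(\gamma(t),A\rho_t))\lesssim A\rho_t\,c(t)^{n-1}\qquad
\text{for }1\leq A\leq r_0/\sqrt\eps .
\end{equation}

By (\ref{vol-lower}) and (\ref{vol-upper}), for small $\eps$ the volume
condition of Lemma \ref{neck-lemma} holds at every $\gamma(t)$, with
$\rho=\rho_t$ and $A_0=A_0(n)$. Put $a=A_0\sqrt\eps$, and reparametrize
$\gamma$ by arclength on $[0,\Lambda]$, where $\Lambda=2-2\delta$. We may
assume $2\delta\leq a$ and $18a\leq\Lambda$. Since $A_0\rho_t\leq a$, we have
shown:
\begin{quote}
$(*)$ If $\gamma(\tau)$ is a nearest point of $\gamma$ to $y$, and
$a\leq\tau\leq\Lambda-a$, then $\dist(y,\gamma)<a$.
\end{quote}
If $M$ lies within $16a$ of $\gamma$, then $w\leq16a\lesssim\sqrt\eps$ and
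we are done. So suppose that $\dist(y,\gamma)>16a$ for some $y$. By $(*)$,
after reversing $\gamma$ if necessary, $y$ has a nearest point
$\gamma(\tau_0)$ with $\tau_0<a$.

\emph{Step 2: a map to the circle.} Let $z=\gamma(9a)$ and
$\zeta=\dist(\cdot,\gamma(0))-9a$. Let $x\in B(z,4a)$, and let
$\gamma(\tau)$ be any nearest point to $x$. Then
$|\tau-9a|\leq2\dist(x,z)<8a$. So $\tau>a$, and $(*)$ gives
$\dist(x,\gamma(\tau))<a$. Therefore
\[
|\zeta(x)|>|\tau-9a|-a>\dist(x,z)-2a .
\]
In particular $|\zeta|>a$ on $B(z,4a)\setminus B(z,3a)$. We can thus define
a Lipschitz map $\Theta:M\to\R/\mathbf Z$ by
\[
\Theta=\max\Big(-\frac12,\min\Big(\frac12,\frac\zeta{2a}\Big)\Big)
\ \text{ on }B(z,4a),\qquad\Theta=\frac12\ \text{ outside }B(z,3a).
\]
Along $\gamma$ it winds once around the circle. A minimizing geodesic from
$\gamma(\Lambda)$ to $y$ misses $B(z,3a)$, since otherwise its length would
exceed $(\Lambda-9a)+16a-6a\geq2$. A minimizing geodesic from $y$ to
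$\gamma(\tau_0)$ misses $B(z,4a)$, since $\gamma(\tau_0)$ is a nearest point
to each of its points. These two geodesics and
$\gamma|_{[\tau_0,\Lambda]}$ form a loop on which $\Theta$ has degree one.

So $M$ has positive first Betti number, and $\Theta$ defines a connected
infinite cyclic cover $\widehat M$. If $K>0$ this contradicts Myers'
theorem, and the proof is complete in that case.

\emph{Step 3: the case $K=0$.} The lift $\widehat\Theta:\widehat M\to\R$ is
a quasi-isometry. So $\widehat M$ contains a line and has linear volume
growth. By the remarks before Lemma \ref{neck-lemma},
$\widehat M=\R\times Y$ with $Y$ compact. The set $\Theta^{-1}(0)$ lies in
$B(z,3a)$, where the formula above is a real lift of $\Theta$. Lifting
minimizing geodesics to $z$, we see that $\widehat\Theta^{-1}(0)$ lies in a
single ball of radius $3a$. Every line $\R\times\{y'\}$ meets this set, so
$\diam Y\leq6a$.

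Let $\Gamma$ be a shortest loop in $M$ on which $\Theta$ has non-zero
degree. It is a circle embedded with its distances preserved, since a
shortcut would split it into two shorter loops, one of non-zero degree. Its
lift to $\widehat M$ meets every slice $\{t\}\times Y$. Hence $w\leq6a$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{main-cor}]
Let $d=2$. By Lemma \ref{model-lemma},
$\mu-\pi^2/4-(n-1)K/2\gtrsim K^2$. This also holds when $s=0$, since then
$K=\pi^2/4$ and $\mu=nK$. If $s\geq1/2$, Theorem \ref{main-thm} gives
$\lambda-\mu\gtrsim w^2$. If $s<1/2$, then $K>1$ and $w^2\leq4K^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp-thm}]
Scale so that $D=2$, and use the notation $c$, $s$, $\omega$, $\mu$ as
before. In the simply connected space form of curvature $K$, take a point
$o$ and a totally geodesic hypersurface $\Pi$ through $o$. Let $t$ be the
signed distance to $\Pi$, and let $r$ be the distance from $o$ to the foot
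point on $\Pi$. On $B(o,1)$ the metric is $dt^2+c(t)^2g_\Pi$. For
$0<a\leq1/2$, let
\[
\Omega=\overline B(o,1)\cap\{r\leq a\}=\{r\leq a,\ |t|\leq T(r)\}.
\]
In the gnomonic chart centered at $o$ (the Cartesian chart if $K=0$),
geodesics are straight lines and $\Omega$ is the intersection of a ball
with a circular cylinder. So $\Omega$ is convex.

We have $T\geq1/2$ and $1-T\lesssim sa^2$. For $K=0$ this follows from
$T^2+r^2=1$. For $K>0$ we have $c(T)c(r)=s$, and so
$K(1-T)\lesssim c(T)-s\lesssim Ksa^2$. Let $\Phi$ be the function of Lemma
\ref{model-lemma}. Then $\int_{-T}^T\Phi^2c^{n-1}\gtrsim1$, and
\[
\int_{-T}^T(\Phi'^2-\mu\Phi^2)c^{n-1}\,dt=2(\Phi\Phi'c^{n-1})(T)
\lesssim\omega(1-T)\lesssim s^na^2 .
\]
The function $\Phi(t)$ has mean zero on $\Omega$. So the ratio of its energy
to its variance is at most $\mu+O(s^na^2)$.

In the chart, approximate $\Omega$ by a body $\Omega'=\{G\leq0\}$ in its
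interior, where $G$ is smooth with positive definite Hessian. Then
$\diam\Omega'<2$, and for a close approximation
$\lambda(\Omega')\leq\mu+O(s^na^2)$. This is the example with boundary.

For the closed example, take $\Sigma=\{G(x)+x_{n+1}^2/\tau^2=0\}$ in the
corresponding chart of the space form of dimension $n+1$. It is a smooth
convex hypersurface, so its sectional curvature is at least $K$ by the
Gauss equation. Any two of its points lie on a plane section parallel to
the $x_{n+1}$-axis, which is a convex curve of length at most
$2\diam\Omega'+o(1)$ as $\tau\to0$. So $\diam\Sigma\leq2$ for small $\tau$.
Since $\Sigma$ consists of the graphs of $\pm\tau\sqrt{-G}$, its volume
measure converges to twice that of $\Omega'$. Using $\Phi(t(x))$ as a test
function, we get $\lambda(\Sigma)\leq\mu+O(s^na^2)$ for small $\tau$.

Both examples are simply connected, and each contains a ball of radius $a$
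with Riemannian volume $\gtrsim a^n$. If $w\leq a$, this ball is covered by
$O(a/w)$ balls of radius $4w$, each of volume $O(w^n)$. Thus $w\gtrsim a$.
Now take $a$ to be a suitable dimensional multiple of $\rho$.
\end{proof}

\section{Functions}\label{sec-functions}

It remains to study the model eigenfunction and the needle densities, and
to construct $f_r$ and $f_*$. We use the substitution of Payne--Weinberger
\cite{pw}. If $(hv')'=-\nu hv$ and $\xi=-h'/((n-1)h)$, then $Z=\sqrt h\,v'$
satisfies
\begin{equation}\label{schrodinger}
-Z''+WZ=\nu Z,\qquad W=\frac{(n-1)^2}4\xi^2+\frac{n-1}2\xi' .
\end{equation}
Under (\ref{riccati}),
\begin{equation}\label{potential}
W\geq\frac{n^2-1}4\xi^2+\frac{n-1}2K,
\end{equation}
with equality when $h=c^{n-1}$ and $\xi=\xi_0$.

\begin{lemma}\label{model-lemma}
Let $\Phi$ be the odd increasing eigenfunction of \textup{(\ref{model})}
for $d=2$, with $\Phi(1)=1$, and let $Z_0=c^{(n-1)/2}\Phi'$. Then
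\[
\mu\asymp1,\qquad\Phi'\asymp\ell,\qquad Z_0^2\asymp\ell\,\omega(\ell),\qquad
\mu-\frac{\pi^2}4-\frac{n-1}2K\gtrsim K^2 .
\]
\end{lemma}

\begin{proof}
The test function $t$ gives $\mu\lesssim1$. Since $Z_0(\pm1)=0$, equation
(\ref{schrodinger}) gives
\begin{equation}\label{mu-lower}
\mu\geq\frac{\pi^2}4+\frac{n-1}2K+
\frac{n^2-1}4\,\frac{\int\xi_0^2Z_0^2}{\int Z_0^2}.
\end{equation}
For $t\geq0$ we have $\Phi'(t)=\mu c(t)^{1-n}\int_t^1\Phi c^{n-1}$. Hence
$\Phi'\leq\mu\ell$, and $\Phi\geq1/2$ on $[1-\mu^{-1/2},1]$. The same formula
then gives $\Phi'\gtrsim c^{1-n}\omega(\ell)\gtrsim\ell$. The last assertion
follows from (\ref{mu-lower}) and $|\xi_0|\geq K|t|$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{density-lemma}]
We rearrange the potential; a rearrangement of a different kind is used for
a similar purpose in \cite{abf}. Extend $|\xi|$ by $+\infty$ to $(-1,1)$,
and let $\Xi$ be its symmetric increasing rearrangement. By
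(\ref{riccati}), for $K>0$ the set $\{|\xi|\leq b\}$ has length at most
$\int_{-b}^bd\xi/(K+\xi^2)$. Hence $\Xi\geq|\xi_0|$, which is trivial for
$K=0$.

Let $\lambda'>\lambda(h)$. On a large compact subinterval of $I$, the first
non-zero Neumann eigenvalue for the weight $h$ is less than $\lambda'$.
Apply (\ref{schrodinger}) to its eigenfunction, extend $Z$ by zero,
normalize $\int Z^2=1$, and let $Z^*$ be the symmetric decreasing
rearrangement of $|Z|$. By (\ref{potential}) and the inequalities of
P\'olya--Szeg\H{o} and Hardy--Littlewood,
\[
\int(Z^{*\prime})^2+\Big(\frac{n^2-1}4\Xi^2+\frac{n-1}2K\Big)(Z^*)^2
\leq\lambda' .
\]
In particular $\lambda(h)\geq\pi^2/|I|^2$. Write $Z^*=Z_0G$, where $G$ is
even with compact support in $(-1,1)$. The equation of $Z_0$ turns the
inequality into
\[
E:=\int Z_0^2\Big(G'^2+\frac{n^2-1}4(\Xi^2-\xi_0^2)G^2\Big)\leq\lambda'-\mu,
\qquad\int Z_0^2G^2=1 .
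\]
Thus $\lambda(h)\geq\mu$.

We claim that if $0<r\leq1$ and $\Xi^2-\xi_0^2\geq B>0$ on $\{\ell<r\}$,
then
\begin{equation}\label{gain}
\omega(r)\min(1,Br^2)\lesssim\omega(e).
\end{equation}
Regard $G$ as a function of $\ell$. By Lemma \ref{model-lemma}, there is
$r'\in[r/2,r]$ with $G(r')^2\lesssim E/(Br^2\omega(r))$. Since
$\int_\rho^1d\ell/(\ell\omega(\ell))\leq1/\omega(\rho)$, the Cauchy--Schwarz
inequality gives
\[
G(\ell)^2\lesssim\frac E{Br^2\omega(r)}+\frac E{\omega(\min(\ell,r/2))}.
\]
Multiply by $Z_0^2\asymp\ell\omega(\ell)$ and integrate. We get
$1\lesssim E/(Br^2\omega(r))+E/\omega(r)$. Letting $\lambda'\to\lambda(h)$
proves (\ref{gain}).

Let $I=(a,b)$. Since $\Xi=\infty$ on $\{\ell<1-|I|/2\}$, (\ref{gain}) gives
$2-|I|\lesssim e$. Choose $C_1\geq1$ with $2-|I|\leq C_1e/2$. Now let
$|t|<1$ and $\ell=\ell(t)\geq C_1e$. Then $t$ lies in $I$, at distance at
least $\ell/2$ from its ends. Riccati comparison in (\ref{riccati}) gives
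\[
-\kappa\cot\kappa(t-a)\leq\xi(t)\leq\kappa\cot\kappa(b-t),
\]
with the limiting interpretation when $\kappa=0$. In particular
$|\xi(t)|\leq2/\ell$. Both $b-t$ and $2-(b-t)$ are at least $\ell/2$, so
$\kappa^{-1}\sin\kappa(b-t)\gtrsim\ell$. Therefore
\[
\xi(t)-\xi_0(t)\leq\frac{\kappa\,c(b)}{c(t)\sin\kappa(b-t)}
\lesssim\frac{s+e}{\ell(s+\ell)},
\]
and the same bound holds for $\xi_0(t)-\xi(t)$. This proves the first part
of (\ref{density-est}) when $\ell\geq s$.

Suppose $\ell<s$. Since $|\xi_0|\leq2/s$ on $[-1,1]$, we may assume
$|\xi(t)|>4/s$. As $\xi$ is monotone, the extension of $|\xi|$ is at least
$|\xi(t)|$ on $(t,1)$ or on $(-1,t)$. So
$\Xi^2-\xi_0^2\geq\frac34\xi(t)^2$ within $\ell/2$ of $\pm1$. Then
(\ref{gain}) and $|\xi(t)|\leq2/\ell$ give
$\omega(\ell)\,\xi(t)^2\ell^2\lesssim\omega(e)\leq(e/\ell)\,\omega(\ell)$.
Thus $|\xi(t)|\lesssim\sqrt e\,\ell^{-3/2}$, which proves the first part of
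(\ref{density-est}) in this case too.

It follows that the integral of $|\xi-\xi_0|$ over $\{\ell\geq C_1e\}$ is
$O(1)$. So $h/c^{n-1}\asymp h(0)$ on that interval. If the interval is not
empty, then $I\supset(-1/2,1/2)$, and the concavity of $h^{1/(n-1)}$ gives
$h(0)\asymp1$. This proves the second part of (\ref{density-est}).

Finally, if $2C_1e>1$, then
$h\leq n/|I|\lesssim\lambda(h)^{1/2}\lesssim e^{n/2}\lesssim e^{n-1}$. If
$2C_1e\leq1$ and $t\in I$ exceeds $t_1=1-C_1e$, then the concavity of
$h^{1/(n-1)}$ on $[1-2C_1e,t]$ gives
$h(t)\leq2^{n-1}h(t_1)\lesssim(s+e)^{n-1}$. The case $t<-t_1$ is symmetric,
and the remaining $t$ are covered by (\ref{density-est}).
\end{proof}

\begin{proof}[Proof of Lemma \ref{test-end}]
Write $b=s+r$, $\eta=\eta_r\lesssim1$ and $Q=b^2\omega(r)/r^2$. Functions
of $t$ are regarded as functions on $M$ through $\varphi$. A prime denotes
the derivative along the needles, and $h$, $\xi$ denote the functions on $M$
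given on each needle by its density.

Fix a smooth $\beta_0$ supported in $(1/4,4)$ and equal to $1$ on $[1/2,3]$.
Put
\[
\beta=\beta_0(\ell/r),\qquad\psi(t)=\int_0^tc\beta,\qquad
A=c'\beta,\qquad B=c\beta' .
\]
Then $\psi=0$ where $\ell\geq4r$. Also $\psi''=A+B$, $\xi_0\psi'=-A$, and
\[
|\psi|\lesssim br,\qquad|\psi'|\lesssim b,\qquad|A|+|B|\lesssim b/r,\qquad
|B'|\lesssim b/r^2 .
\]
Let $\chi$ be a fixed smooth function of $u$, equal to $0$ where
$|u|\leq\theta$ and to $1$ where $|u|\geq2\theta$. It is admissible, and
$|\chi|+|\nabla\chi|+|\Delta\chi|\lesssim1$. Let $P$ be the union of the
needles with $C_1e_\alpha<r/4$. On these needles $\beta$ has compact support
in $I_\alpha$, so the integrations by parts below have no boundary terms.
Let $\Omega=U\cap\{\ell\leq4r\}$ and
$\Omega_1=\Omega\cap P\cap\{\ell\geq r/4\}$. By (\ref{slab}),
(\ref{needle-mass}) and (\ref{heavy}),
\begin{equation}\label{omega-mass}
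m(\Omega)\lesssim\omega(r),\qquad
m(\Omega\setminus P)\lesssim\delta s^{n-1}\leq\frac\delta r\,\omega(r).
\end{equation}
By (\ref{density-est}) and (\ref{heavy}), $|\xi|\lesssim1/r$ on $\Omega_1$,
and
\begin{equation}\label{xi-mean}
\int_{\Omega_1}|\xi-\xi_0|^2\lesssim
\omega(r)\Big(\frac\delta{r^3}+\frac{s^2}{b^4}\Big)
\lesssim\omega(r)\frac{\eta^2}{r^2}.
\end{equation}

Consider the vector field and the symmetric tensor
\[
V=\psi\nabla\chi+\mathbf 1_P\,\chi\psi'\nabla\varphi,\qquad
T=\mathbf 1_P\,\chi\,(Ag+B\,d\varphi\otimes d\varphi).
\]
Note that $\int|T|^2\lesssim Q$. Integrate by parts on $M$ in the first term
of $V$, and on each needle in the second. We find
$\int\langle V,\nabla\zeta\rangle=-\int F\zeta$ for all Lipschitz $\zeta$,
where
\begin{align*}
F&=\psi\Delta\chi+(1+\mathbf 1_P)\psi'\chi'
+\mathbf 1_P\,\chi\big(\psi''-(n-1)\xi\psi'\big)\\
&=\tr T-(n-1)\mathbf 1_P\,\chi(\xi-\xi_0)\psi'+O(b)\mathbf 1_\Omega .
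\end{align*}
Let $f$ solve $\Delta f=F$ with the Neumann condition. Then $\nabla f$ is the
$L^2$ projection of $V$ onto the gradients. Since
$\nabla(\chi\psi)-V=(1-\mathbf 1_P)\chi\psi'\nabla\varphi$, estimates
(\ref{omega-mass}) and (\ref{xi-mean}) give
\begin{equation}\label{f-est}
\int|\nabla f-\nabla(\chi\psi)|^2\lesssim b^2\omega(r)\frac\delta r,\qquad
\int|\Delta f-\tr T|^2\lesssim\eta^2Q .
\end{equation}
Replace $f$ by a long partial sum of its eigenfunction expansion. Then $f$ is
admissible and (\ref{f-est}) still holds. We take $f_r=f$. Since
$\nabla(\chi\psi)=c\nabla\varphi$ on $S_r$, this proves (\ref{grad-end}).

Let $\approx$ denote equality up to $O(\eta Q)$. We prove three estimates.
First, by (\ref{reilly}) and (\ref{f-est}),
\begin{equation}\label{h1}
\int|\Hess f|^2\leq\int(\Delta f)^2\approx\int(\tr T)^2 .
\end{equation}

Second, $\langle\Hess f,T\rangle=\mathbf 1_P\chi(A\Delta f+Bf'')$, because
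the needles are geodesics. By (\ref{f-est}),
$\int_P\chi A\Delta f\approx\int_P\chi^2A(nA+B)$. On $\Omega_1$ we have
$|(\chi Bh)'/h|\lesssim b/r^2$. Also
$\int|f'-\chi\psi'|^2\lesssim b^2\eta^2\omega(r)$, by (\ref{f-est}) and
$|\psi\chi'|\lesssim br\mathbf 1_\Omega$. Integrating by parts twice along
the needles, we get
\[
\int_P\chi Bf''=-\int_Pf'\,\frac{(\chi Bh)'}h
\approx-\int_P\chi\psi'\,\frac{(\chi Bh)'}h
=\int_P(\chi\psi')'\chi B\approx\int_P\chi^2B(A+B).
\]
Adding the two terms gives
\begin{equation}\label{h2}
\int\langle\Hess f,T\rangle\approx\int_P\chi^2(nA^2+2AB+B^2)=\int|T|^2 .
\end{equation}

Third, $(\tr T)^2-|T|^2=(n-1)\mathbf 1_P\chi^2(nA^2+2AB)$, and
\[
nA^2+2AB=c^{1-n}(c^nc'\beta^2)'+Kc^2\beta^2 .
\]
The last term contributes $O(b^2\omega(r))=O(\eta Q)$. Since
$(hc^{1-n})'=-(n-1)(\xi-\xi_0)hc^{1-n}$, the other term gives
\[
\int_P\chi^2c^{1-n}(c^nc'\beta^2)'
=-\int_Pcc'\beta^2\big((\chi^2)'-(n-1)(\xi-\xi_0)\chi^2\big).
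\]
By (\ref{xi-mean}) this is $O(b\,\omega(r)\eta/r)=O(\eta Q)$. Hence
\begin{equation}\label{h3}
\int(\tr T)^2\approx\int|T|^2 .
\end{equation}

Together, (\ref{h1}), (\ref{h2}) and (\ref{h3}) give
$\int|\Hess f-T|^2\lesssim\eta Q$. On $S_r$ we have $T=\mathbf 1_Pc'g$, and
$m(S_r\setminus P)\lesssim\eta Q$ by (\ref{omega-mass}). This proves
(\ref{hess-end}).
\end{proof}

\begin{proof}[Proof of Lemma \ref{test-mid}]
Fix a smooth $\psi:\R\to\R$ with $0\leq\psi'\leq1$, such that $\psi'(t)=1$
for $|t|\leq1-r_0/2$ and $\psi'(t)=0$ for $|t|\geq1-r_0/4$. Let
$F_\pm=\psi(\varphi_\pm)$, so that $F_-\leq F_+$. Where
$\psi'(\varphi_\pm)\neq0$, the distance to $E_\mp$ is at least $r_0/8$.
Laplacian comparison gives $C_3=C_3(n)>0$ such that $\Delta F_+\leq C_3$ and
$\Delta F_-\geq-C_3$, in the sense that
\begin{equation}\label{weak-lap}
\mp\int\langle\nabla F_\pm,\nabla\zeta\rangle\leq C_3\int\zeta
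\qquad\text{for all Lipschitz }\zeta\geq0\text{ on }M .
\end{equation}
For the distance from one interior point this follows by integration in
polar coordinates, since the terms at the cut locus and at $\partial M$ have
the right sign. The general case follows by taking finite minima and then
uniform limits.

We now penalize the double obstacle problem for $F_-$ and $F_+$, in the
manner of Lewy and Stampacchia. Let $H(0)=0$ and
$H'(x)=\max(-1,\min(1,x))$. The functional
\[
\int\frac12|\nabla f|^2+C_3\,\delta\,H\Big(\frac{f-F_+}\delta\Big)
\]
is convex and coercive on $W^{1,2}(M)$. A minimizer $f$ satisfies the
Neumann condition and
\[
\Delta f=C_3H'\big((f-F_+)/\delta\big).
\]
Thus $|\Delta f|\leq C_3$ and $f\in C^1(M)$. Where $f>F_++\delta$ we have
$\Delta f=C_3$. Testing this equation and (\ref{weak-lap}) with
$\zeta=(f-F_+-\delta)_+$ gives $\nabla\zeta=0$. As $\int\Delta f=0$, the
constant $\zeta$ must be zero. So $f\leq F_++\delta$. Where $f<F_--\delta$
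we have $\Delta f=-C_3$, and the same argument gives $f\geq F_--\delta$.

The function $v=F_++\delta-f$ therefore satisfies $v\geq0$ and
$\Delta v\leq2C_3$ on $M$, and $v\leq6\delta$ on $S_*$. Testing with
$(7\delta-v)_+$ gives
\[
\int_{\{v<7\delta\}}|\nabla v|^2\leq14\,C_3\,\delta .
\]
On $S_*$ we have $\nabla v=\nabla\varphi_+-\nabla f$ almost everywhere. Let
$f_*$ be a sufficiently long partial sum of the eigenfunction expansion of
$f$. It is admissible and satisfies the first estimate of the lemma. The
second follows from (\ref{reilly}) and $\int(\Delta f_*)^2\leq C_3^2$.
\end{proof}

\end{document}
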